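\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\pen}{\operatorname{pen}}

\newtheorem{Theo}{Theorem}
\renewcommand{\theTheo}{\Alph{Theo}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}[section]

\title{An elementary proof of the nonexact oracle inequalities\\
for classes with a subexponential envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the nonexact oracle inequalities of
Lecu\'e and Mendelson for empirical risk minimization and regularized
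empirical risk minimization, under the original hypotheses and with the
original residual terms. The proof invokes no concentration theorem. The
deviation bound it needs comes from one induction, in which each summand is
moved out of an exponential moment at the price of being doubled. The
induction uses only convexity and $e^t\le 1+t+t^2$, and it applies directly to
unbounded variables. We also recover the application to
$\ell_1$-regularization, with fewer logarithmic factors.
\end{abstract}

\noindent\textit{Keywords:} statistical learning, oracle inequalities, fast
rates, regularization, empirical processes.

\section{Introduction and main results}

Let $Z,Z_1,\dots,Z_n$ be independent random variables with common law $P$, and
let $P_n$ be the empirical measure of $Z_1,\dots,Z_n$. Each element $f$ of a
model $F$ has a real-valued loss function $\ell_f$, a risk $R(f)=P\ell_f$ and
an empirical risk $R_n(f)=P_n\ell_f$. A procedure $\hat f$ satisfies a
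\emph{nonexact oracle inequality} if, with high probability, $R(\hat f)$ is at
most $(1+\epsilon)\inf_FR$ plus a residual term.

Lecu\'e and Mendelson \cite{LM} proved such inequalities when the loss class
has a subexponential envelope, with residual terms that can be of order $1/n$
whatever the geometry of $F$. The purpose of this note is to prove their
results from first principles. We keep their lettering of the theorems. The
complete proof of the main one, Theorem~\ref{A}, consists of
Sections~\ref{sec:prelim} and~\ref{sec:A}.

\subsection{Empirical risk minimization}

Write $\|\xi\|_{\psi_q}=\inf\{c>0:\E\exp(|\xi|^q/c^q)\le2\}$. For a class $G$
of functions, put
\[
\|P_n-P\|_G=\sup_{g\in G}|P_ng-Pg|,\qquad
\sigma^2(G)=\sup_{g\in G}Pg^2,\qquad
b_n(G)=\Bigl\|\max_{i\le n}\sup_{g\in G}|g(Z_i)|\Bigr\|_{\psi_1},
\]
and let $V(G)_\lambda=\{\theta g:\ g\in G,\ 0\le\theta\le1,\ \theta
Pg\le\lambda\}$. Set $\ell_F=\{\ell_f:f\in F\}$. We keep the separability
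convention of \cite{LM}, under which suprema may be computed over countable
subclasses. It is enough that each loss class have a countable subclass that
is sequentially dense for pointwise convergence. From here on $c_0=2400$; we
have not tried to optimize it.

\begin{Theo}\label{A}
Let $0<\epsilon<1/2$, $B_n\ge0$ and $\lambda^*_\epsilon>0$ be such that
\begin{equation}\label{hyp}
P\ell_f^2\le B_nP\ell_f+B_n^2/n\quad(f\in F),\qquad
\E\|P_n-P\|_{V(\ell_F)_{\lambda^*_\epsilon}}\le(\epsilon/4)\lambda^*_\epsilon .
\end{equation}
Let $x>0$ and
\[
\rho_n(x)\ge\max\Bigl(\lambda^*_\epsilon,\
c_0\frac{(b_n(\ell_F)+B_n/\epsilon)\,x}{n\epsilon}\Bigr).
\]
Then, with probability greater than $1-8e^{-x}$, every minimizer $\hat f$ of
$R_n$ over $F$ satisfies
\[
R(\hat f)\le(1+3\epsilon)\inf_{f\in F}R(f)+\rho_n(x).
\]
The same holds for every $\hat f\in F$ with $R_n(\hat f)\le\inf_FR_n+\rho_n(x)/5$.
\end{Theo}

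The losses may take either sign, and neither infimum has to be attained.

The proof in \cite{LM} combines the isomorphic method of Bartlett and
Mendelson \cite{BM} with Adamczak's inequality \cite{Ad}, and the latter
carries the difficulty. It is derived from three results: Talagrand's
concentration inequality for bounded empirical processes \cite{Ta,Bo,KR}, the
Hoffmann-J{\o}rgensen inequality, and Talagrand's $\psi_1$ estimate for sums
of independent vectors (for the last two, see \cite[Chapter~6]{LT}). The first
of these has since been given simpler proofs, through entropy \cite{Le1,Le2},
through symmetrization and the convex distance \cite{Pa}, and through infimum
convolution \cite{Sa}. Other approaches to risk bounds use shifted or offset
processes \cite{Zh,KRV}; those works concern bounded problems and other
measures of complexity. Here we keep the isomorphic method, and replace
Adamczak's inequality, together with all three results behind it, by
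Lemmas~\ref{doubling} and~\ref{deviation}.

\subsection{Regularized empirical risk minimization}

Let $\cF$ be a class equipped with a criterion $\crit:\cF\to\R_+$, and put
$F_r=\{f\in\cF:\crit(f)\le r\}$. Fix $0<\epsilon<1/2$ and $x>0$.

\begin{Assumption}\label{ass}
The losses are nonnegative. For each $r\ge0$, the model $F_r$ satisfies
\eqref{hyp} with parameters $B_n(r)$ and $\lambda^*_\epsilon(r)$, and
$b_n(\ell_{F_r})\le\phi_n(r)$. The function $\rho_n(r,y)$ is nondecreasing in
$r$ and, for all $r\ge0$ and $y>0$,
\[
\rho_n(r,y)\ge\max\Bigl(\lambda^*_\epsilon(r),\
c_0\frac{(\phi_n(r)+B_n(r)/\epsilon)(y+1)}{n\epsilon}\Bigr).
\]
The number $\alpha=\alpha_n(\epsilon,x)$ satisfies one of the following.
\begin{itemize}
\item[(i)] $\alpha\ge1$, and $\crit(f)\le\alpha$ for every $f\in\cF$.
\item[(ii)] $\lambda^*_\epsilon(r)\to\infty$ as $r\to\infty$, there is $K_1>0$
with $2\rho_n(r,y)\le\rho_n(K_1(r+1),y)$ for all $r\ge0$ and $y>0$, and for
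some $f_0\in\cF$,
\[
\alpha\ge\max\Bigl[K_1(\crit(f_0)+2),\
(\lambda^*_\epsilon)^{-1}\bigl(3(1+2\epsilon)R(f_0)\bigr)\Bigr].
\]
Here $(\lambda^*_\epsilon)^{-1}(u)=\sup\{r>0:\lambda^*_\epsilon(r)\le u\}$.
\end{itemize}
\end{Assumption}

\begin{Theo}\label{B}
Under Assumption~\ref{ass}, put $\pen(f)=\rho_n(\crit(f)+1,\,x+\log\alpha)$.
With probability at least $1-2e^{-x}$, every minimizer $\hat f$ of
$R_n+\frac{2}{1+2\epsilon}\pen$ over $\cF$ satisfies
\[
R(\hat f)+\pen(\hat f)\le\inf_{f\in\cF}\bigl[(1+2\epsilon)R(f)+2\pen(f)\bigr].
\]
\end{Theo}

This contains Theorem~B of \cite{LM}. That statement has $1+3\epsilon$ and a
further nonnegative term on the right-hand side, holds with probability
$1-12e^{-x}$, and asks for a larger $\alpha$ in (ii). The normalization
$\alpha\ge1$ in (i) is tacit in \cite{LM}. It is used in the union bound there,
and without it $x+\log\alpha$ could be negative.

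\subsection{$\ell_1$-regularization}

Let $Z=(X,Y)\in\R^d\times\R$, with $n,d\ge2$. For $q\ge2$ and $\beta\in\R^d$,
consider the loss $|Y-\langle X,\beta\rangle|^q$.

\begin{Theo}\label{C}
There is a constant $c(q)$ with the following property. Suppose that
$\|Y\|_{\psi_q}$ and $\|\|X\|_\infty\|_{\psi_q}$ are at most $K$. Let
$0<\epsilon<1/2$, $x>0$ and
\[
\Lambda\ge c(q)K^q(\log n)\bigl(x+(\log n)^3\log d\bigr).
\]
With probability at least $1-e^{-x}$, every minimizer $\hat\beta$ of
$R_n(\beta)+\Lambda\|\beta\|_1^q/(n\epsilon^2)$ satisfies
\[
R(\hat\beta)\le(1+2\epsilon)\inf_{\beta\in\R^d}
\Bigl(R(\beta)+\Lambda\frac{1+\|\beta\|_1^q}{n\epsilon^2}\Bigr).
\]
\end{Theo}

Theorem~C of \cite{LM} is the case
$\Lambda=c'(q)K^q(\log n)^{4-2/q}(\log d)^2(x+\log n)$, which is admissible
when $c'(q)$ is large enough. Only in the proof of this application do we quote
outside results, namely symmetrization, Hoeffding's maximal inequality and
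Dudley's entropy bound.

Throughout, $s\lesssim t$ means that $s\le Ct$ for an absolute constant $C$,
and $\delta$ stands for $3\epsilon/5$. Since $\epsilon<1/2$,
\begin{equation}\label{delta}
\delta<3/10\qquad\text{and}\qquad 1+\delta\le(1-\delta)(1+2\epsilon).
\end{equation}

\section{Preliminaries to the proofs}\label{sec:prelim}

\subsection{Exponential moments of a maximum}

For $u\in\R^N$, let $\varphi(u)=\max_ju_j$.

\begin{Lemma}\label{doubling}
Let $\xi_1,\dots,\xi_n$ be independent, centered, square integrable random
vectors in $\R^N$, with sum $S$. Put $M_k=\varphi(\xi_k)$ and
$v_k=\max_j\E\xi_{kj}^2+\E e^{M_k}\one_{\{M_k>1/2\}}$. Then
\[
\log\E e^{\varphi(S)}\le2\,\E\varphi(S)+\sum_{k=1}^nv_k .
\]
\end{Lemma}

\begin{proof}
For $0\le k\le n$, define the convex function
\[
\Phi_k(u)=\E\varphi\Bigl(u+2\sum_{i>k}\xi_i\Bigr),
\]
so that $\Phi_n=\varphi$ and $\Phi_0(0)=2\E\varphi(S)$. It suffices to show
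that, for every $u\in\R^N$ and $k\ge1$,
\begin{equation}\label{step}
\E e^{\Phi_k(u+\xi_k)}\le e^{\Phi_{k-1}(u)+v_k}.
\end{equation}
Indeed, by independence one may apply \eqref{step} conditionally with
$u=\xi_1+\dots+\xi_{k-1}$, for $k=n,\dots,1$ in turn.

Fix $u$ and $k$. Let $p_j$ be the probability that $j$ is the first index at
which the vector $u+2\sum_{i>k}\xi_i$ attains its maximum. Then
$\langle p,w\rangle\le\Phi_k(u+w)-\Phi_k(u)\le\varphi(w)$ for all $w\in\R^N$.
Hence
\[
L\le\Delta\le M_k,\qquad\text{where}\quad L=\langle p,\xi_k\rangle
\quad\text{and}\quad\Delta=\Phi_k(u+\xi_k)-\Phi_k(u).
\]
We claim that
\begin{equation}\label{scalar}
e^\Delta\le1+L+L^2+2(\Delta-L)+e^{M_k}\one_{\{M_k>1/2\}} .
\end{equation}
If $M_k\le1/2$, this holds because $e^L\le1+L+L^2$ and the exponential is
$2$-Lipschitz on $(-\infty,1/2]$. If $M_k>1/2$, it holds because
$e^\Delta\le e^{M_k}$, $1+L+L^2\ge0$ and $\Delta\ge L$.

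Now $\E L=0$, and $\E L^2\le\max_j\E\xi_{kj}^2$ since $p$ is a probability
vector. Thus \eqref{scalar} gives
\[
\E e^\Delta\le1+2\E\Delta+v_k\le e^{2\E\Delta+v_k}.
\]
Finally, by convexity,
\[
\Phi_k(u)+2\E\Delta=\E\bigl[2\Phi_k(u+\xi_k)-\Phi_k(u)\bigr]
\le\E\Phi_k(u+2\xi_k)=\Phi_{k-1}(u).
\]
The last two displays prove \eqref{step}.
\end{proof}

\begin{Lemma}\label{deviation}
Let $b,\theta,x>0$ satisfy $b_n(G)\le b$ and $\theta\le1/(6b)$. With
probability at least $1-e^{-x}$,
\[
\|P_n-P\|_G\le2\,\E\|P_n-P\|_G+\theta\sigma^2(G)+\frac{x+3}{n\theta}.
\]
\end{Lemma}

\begin{proof}
Let $H_i=\sup_{g\in G}|g(Z_i)|$, so that $\E e^{\max_iH_i/b}\le2$. Then
$\E H_i\le b$ and $\Pro(\max_iH_i\le2b)\ge1-2e^{-2}\ge2/3$. The events
$A_i=\{H_i>2b,\ H_j\le2b\text{ for all }j\ne i\}$ are disjoint, so by
independence
\begin{equation}\label{tails}
\frac23\sum_{i}\E e^{H_i/b}\one_{\{H_i>2b\}}
\le\sum_i\E e^{H_i/b}\one_{A_i}\le\E e^{\max_iH_i/b}\le2 .
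\end{equation}
Let $\xi_i$ have coordinates $\pm\theta(g(Z_i)-Pg)$, where $g$ runs over a
finite subset of $G$. Then $M_i\le(H_i+b)/(6b)$. So $M_i>1/2$ forces $H_i>2b$,
and in that case $M_i\le H_i/b$. By \eqref{tails},
$\sum_iv_i\le n\theta^2\sigma^2(G)+3$. Lemma~\ref{doubling} and monotone
convergence along finite subsets yield
\[
\log\E e^{n\theta\|P_n-P\|_G}\le2n\theta\,\E\|P_n-P\|_G+n\theta^2\sigma^2(G)+3,
\]
and Markov's inequality completes the proof.
\end{proof}

\subsection{The isomorphic property of the loss class}

\begin{Proposition}\label{iso}
Assume \eqref{hyp}. Let $x>0$ and
\[
\rho\ge\max\Bigl(\lambda^*_\epsilon,\
800\,\frac{(b_n(\ell_F)+B_n/\epsilon)(x+3)}{n\epsilon}\Bigr).
\]
With probability at least $1-e^{-x}$,
\[
|R_n(f)-R(f)|\le\delta\max(R(f),\rho)\qquad\text{for all }f\in F.
\]
\end{Proposition}

\begin{proof}
We may assume that $b=b_n(\ell_F)$ is finite and positive; if $b=0$, all the
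losses vanish almost surely. Let $G=\{\ell_f/\max(R(f),\rho):f\in F\}$. Since
$\rho\ge\lambda^*_\epsilon$, we have
$\lambda^*_\epsilon G\subset V(\ell_F)_{\lambda^*_\epsilon}$. Together with
\eqref{hyp} and $\rho\ge B_n/n$, this gives
\[
\E\|P_n-P\|_G\le\frac\epsilon4,\qquad
\sigma^2(G)\le\frac{B_n}{\rho}+\frac{B_n^2}{n\rho^2}\le\frac{2B_n}{\rho},\qquad
b_n(G)\le\frac b\rho .
\]
Lemma~\ref{deviation} with $\theta=\rho/(6b+40B_n/\epsilon)$ now shows that
$\|P_n-P\|_G\le\epsilon/2+\epsilon/20+\epsilon/20=\delta$ with probability at
least $1-e^{-x}$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

For $x\le2$ there is nothing to prove, as $1-8e^{-x}<0$. For $x>2$ we have
$x+3\le3x$, so Proposition~\ref{iso} applies with $\rho=\rho_n(x)$. Work on its
event, and put $R^*=\inf_FR$. For every $f\in F$ with $R(f)\le R(\hat f)$, the
proposition and the inequality $R_n(\hat f)\le R_n(f)+\rho/5$ give
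$R(\hat f)-R(f)\le2\delta\max(R(\hat f),\rho)+\rho/5$. Therefore
\[
R(\hat f)\le R^*+2\delta\max(R(\hat f),\rho)+\rho/5 .
\]
Suppose that $R(\hat f)\ge\rho$. Since
$(1+3\epsilon)(1-2\delta)=1+\frac95\epsilon(1-2\epsilon)\ge1$, we obtain
\[
R(\hat f)\le(1+3\epsilon)(R^*+\rho/5)\le(1+3\epsilon)R^*+\rho .
\]
Otherwise, $R(\hat f)\le R^*+4\rho/5$. The first condition in \eqref{hyp}
implies $R^*\ge-B_n/n$, so $-3\epsilon R^*\le3B_n/(2n)\le\rho/5$. Again
$R(\hat f)\le(1+3\epsilon)R^*+\rho$. \qed

\section{Proof of Theorem \ref{B}}

In case (ii), $\rho_n$ is positive and nondecreasing in $r$, so the doubling
condition forces $K_1(r+1)>r$ for all $r$. Hence $K_1\ge1$ and
$\alpha\ge\crit(f_0)+2$. In particular, $\alpha\ge1$ in both cases.

Put $y=x+\log\alpha$ and $a=2/(1+2\epsilon)>1$. For
$r=1,\dots,\lfloor\alpha\rfloor+1$, apply Proposition~\ref{iso} to $F_r$, with
$y$ in place of $x$ and with $\rho=\rho_n(r,y)$. All these conclusions hold on
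an event of probability at least $1-2\alpha e^{-y}=1-2e^{-x}$. On that event,
the choice $r=\lfloor\crit(f)\rfloor+1$ gives
\begin{equation}\label{inside}
|R_n(f)-R(f)|\le\delta\bigl(R(f)+\pen(f)\bigr)\qquad\text{whenever }\crit(f)\le\alpha .
\end{equation}

Next, let $\crit(f)>\alpha$, which is possible only in case (ii). The first
lower bound on $\alpha$ gives $\pen(f)\ge2\pen(f_0)$. The second gives
\[
\pen(f)\ge\lambda^*_\epsilon(\crit(f)+1)>3(1+2\epsilon)R(f_0)=6R(f_0)/a .
\]
Average these two estimates with weights $3/4$ and $1/4$, and use
\eqref{inside} for $f_0$:
\begin{equation}\label{outside}
a\pen(f)>\tfrac32\bigl(R(f_0)+a\pen(f_0)\bigr)\ge R_n(f_0)+a\pen(f_0).
\end{equation}
As the losses are nonnegative, such an $f$ cannot minimize $R_n+a\pen$. Thus
$\crit(\hat f)\le\alpha$, and for every $f\in\cF$,
\[
(1-\delta)\bigl(R(\hat f)+\pen(\hat f)\bigr)\le R_n(\hat f)+a\pen(\hat f)
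\le(1+\delta)R(f)+(a+\delta)\pen(f).
\]
The first inequality is \eqref{inside} for $\hat f$. The second follows from
the minimality of $\hat f$, using \eqref{inside} if $\crit(f)\le\alpha$ and
\eqref{outside} otherwise. It remains to divide by $1-\delta$, using
\eqref{delta} and $a+\delta\le2(1-\delta)$. The latter holds because
$2-a\ge2\epsilon\ge3\delta$. \qed

\medskip
If $\hat f$ minimizes only up to an error $\eta$, with $\eta\le\pen(f_0)/5$ in
case (ii), the same proof gives the bound with $2\eta$ added. Indeed, by
\eqref{delta} the second inequality in \eqref{outside} has a margin of at least
$\pen(f_0)/5$.

\section{Proof of Theorem \ref{C}}

By homogeneity, a single loss class is enough. Let $W=(Y,X)$, let $T$ be the
unit ball of $\ell_1^{d+1}$, and put $\ell_v(W)=|\langle W,v\rangle|^q$ for
$v\in T$. The class $\ell_T$ has envelope $H=\|W\|_\infty^q$, and
$\E e^{H/K^q}\le4$. Set $H^*=\max_i\|W_i\|_\infty^q$ and $b=K^q\log_2(4n)$. By
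Jensen's inequality, $\E e^{H^*/b}\le(4n)^{1/\log_2(4n)}=2$. Hence
$b_n(\ell_T)\le b$ and $\E H^*\le b$. Since $t^2e^{-t/K^q}$ decreases for
$t\ge b$,
\[
P\ell_v^2\le bP\ell_v+\E H^2\one_{\{H>b\}}
\le bP\ell_v+4b^2e^{-b/K^q}\le bP\ell_v+b^2/n .
\]
So the first condition in \eqref{hyp} holds with $B_n=b$. For the second, we
use the argument of Rudelson and Vershynin \cite{RV}, which also underlies the
estimates in \cite{BMN,LM}.

\begin{Lemma}\label{fixed}
The class $\ell_T$ satisfies the second condition in \eqref{hyp} with
$\lambda^*_\epsilon=32A/\epsilon^2$, where $A=Cq^2b(\log n)^3(\log d)/n$ and
$C$ is an absolute constant.
\end{Lemma}

\begin{proof}
Let $\lambda=32A/\epsilon^2$ and $T_\lambda=\{v\in T:P\ell_v\le\lambda\}$. As
$\theta\ell_v=\ell_{\theta^{1/q}v}$, we have
$V(\ell_T)_\lambda=\ell_{T_\lambda}$. Put
$D=\E\|P_n-P\|_{\ell_{T_\lambda}}<\infty$ and $Q=\sup_{T_\lambda}P_n\ell_v$, so
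that $\E Q\le\lambda+D$.

Fix a sample with $H^*Q>0$; other samples contribute nothing to the Rademacher
average below. Let
$\varrho(u,v)=\max_i|\langle W_i,u-v\rangle|/(H^*)^{1/q}$. From
$\bigl||s|^q-|t|^q\bigr|\le q|s-t|\max(|s|,|t|)^{q-1}$ we get
\[
\|\ell_u-\ell_v\|_{L_2(P_n)}\le\Gamma\varrho(u,v)\quad(u,v\in T_\lambda),
\qquad\text{where }\Gamma=q\sqrt{2H^*Q}.
\]
Taking $u=0$ shows that $\|\ell_v\|_{L_2(P_n)}\le\Gamma$ on $T_\lambda$.

We cover $T$ by Maurey's method \cite{Pi}. Each $v\in T$ is the mean of a
random vector with values in $\{0,\pm e_1,\dots,\pm e_{d+1}\}$. By Hoeffding's
maximal inequality, the average of $k$ independent copies of this vector is at
expected $\varrho$-distance at most $\sqrt{2\log(2n)/k}$ from $v$. There are at
most $(2d+3)^k$ possible averages. Hence the covering numbers $\mathcal N$ of
$\ell_{T_\lambda}$ in $L_2(P_n)$ satisfy
\[
\log(2\mathcal N(\Gamma t))\lesssim t^{-2}\log n\log d\qquad(0<t\le1).
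\]

Let $\varepsilon_i$ be independent random signs. Dudley's bound, in the
truncated form given in the appendix of \cite{SST}, states that for a class $G$
contained in the ball of radius $\Gamma$ of $L_2(P_n)$, with covering numbers
$\mathcal N$, and for $0<\gamma\le\Gamma$,
\[
\E_\varepsilon\sup_{g\in G}\Bigl|\frac1n\sum_i\varepsilon_ig(W_i)\Bigr|
\lesssim\gamma+\frac1{\sqrt n}\int_\gamma^\Gamma\sqrt{\log(2\mathcal N(s))}\,ds .
\]
For $G=\ell_{T_\lambda}$ and $\gamma=\Gamma/\sqrt n$, the right-hand side is
$\lesssim\Gamma\sqrt{(\log n)^3(\log d)/n}$. By symmetrization
\cite[Lemma~2.3.1]{VW}, $D$ is at most twice the expectation of the left-hand
side. By Cauchy--Schwarz, $\E\Gamma\le q\sqrt{2b(\lambda+D)}$. Therefore
$D^2\le A(\lambda+D)$, provided that $C$ is large enough. If $D>\lambda$, this
gives $D\le2A<\lambda$, a contradiction. So
$D\le\sqrt{2A\lambda}=\epsilon\lambda/4$.
\end{proof}

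\begin{proof}[Proof of Theorem \ref{C}]
If $c(q)$ is large enough, Proposition~\ref{iso} applies to $\ell_T$ with
$\rho=2^{1-q}\Lambda/(n\epsilon^2)$. Use it at $v=(1,-\beta)/(1+\|\beta\|_1)$,
and multiply by $(1+\|\beta\|_1)^q\le2^{q-1}(1+\|\beta\|_1^q)$. With
$h(\beta)=\Lambda(1+\|\beta\|_1^q)/(n\epsilon^2)$, we find that with
probability at least $1-e^{-x}$,
\[
|R_n(\beta)-R(\beta)|\le\delta\bigl(R(\beta)+h(\beta)\bigr)\qquad\text{for all }\beta\in\R^d .
\]
Since $\hat\beta$ minimizes $R_n+h$, it follows that
$(1-\delta)(R+h)(\hat\beta)\le(1+\delta)(R+h)(\beta)$ for every $\beta$. The
claim follows from \eqref{delta}.
\end{proof}

\section{Remarks on the differences between the two proofs}

Much of the outline is inherited. Rescaling losses into the star-shaped hull,
as in Proposition~\ref{iso}, comes from \cite{BBM,BM}. The union bound over the
levels of the criterion and the comparison with $f_0$ come from \cite{BMN,LM}.
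Using the two-sided estimate removes the separate deviation bounds for the
oracle and for $f_0$. In Theorem~\ref{C}, homogeneity removes the peeling, the
truncation of the loss, and the appeal to Theorem~\ref{B}.

The main difference is Lemma~\ref{doubling}. Some of its features are
familiar. Treating one summand at a time, with the others averaged out, is the
pattern of Lindeberg's method and of Yurinskii's martingale decomposition.
Short inductions on exponential moments of convex functions appear in Maurey
\cite{Ma} and Samson \cite{Sa}. Bounding the increment of a supremum from below
by a centered linear term is a step in Bousquet's entropy proof \cite{Bo}.
Separating large values at the scale of $\max_iH_i$ is the idea of \cite{Ad}.

The step that we have not found in the literature is the dilation of the
remaining summands in the definition of $\Phi_k$. The estimate
$\log\E e^\Delta\le2\E\Delta+v_k$ involves only the weak variance, but it counts
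the drift $\E\Delta$ twice. Convexity allows the excess drift to be paid for by
doubling $\xi_k$. Once all the summands have been doubled, the total cost is a
factor $2$ in front of $\E\varphi(S)$, and a nonexact inequality can afford
that factor. Large values enter additively through $v_k$, so there is no
unbounded remainder process to estimate.

The same induction gives sharp constants in the bounded case. Suppose that
$\xi_{kj}\le1$ for all $k$ and $j$. Fix $\theta>0$, put
$\tau=e^\theta-1-\theta$, and replace the factor $2$ in $\Phi_k$ by
$\kappa=1+2\tau/\theta$. Since $L\le\Delta\le1$,
\[
e^{\theta\Delta}\le1+\theta\Delta+\tau\Delta^2
\le1+\theta\Delta+\tau\bigl(L^2+2(\Delta-L)\bigr).
\]
Hence $\log\E e^{\theta\Delta}\le\theta\kappa\E\Delta+\tau\max_j\E\xi_{kj}^2$.
Convexity gives $\Phi_k(u)+\kappa\E\Delta\le\Phi_{k-1}(u)$, and iterating as
before,
\[
\log\E e^{\theta(\varphi(S)-\E\varphi(S))}
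\le(e^\theta-1-\theta)\Bigl(2\E\varphi(S)+\sum_k\max_j\E\xi_{kj}^2\Bigr).
\]
This is Bousquet's form \cite{Bo} of Talagrand's inequality.

\end{document}
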